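# Maximum Linear Arrangement Is NP-Complete on Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum Linear Arrangement asks for a numbering of the vertices of a graph that maximizes the total length of the edges. The minimization version has been known since the 1970s to be polynomial-time solvable on trees, but the complexity of the maximization version on trees has remained open. We prove that it is NP-complete, even on caterpillars and on trees of diameter six. On caterpillars it is also W[1]-hard with respect to the maximum degree $\Delta$, and the known running time $n^{O(\Delta)}$ is optimal under the Exponential Time Hypothesis. The same method shows that Minimum Linear Arrangement is NP-complete on cographs. On the positive side, we give a polynomial-time algorithm for trees of diameter at most five and a polynomial-time approximation scheme for all trees, improving on the known factor $3/2$.

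## 1 Introduction

Minimum Linear Arrangement (MinLA) is one of the classical NP-complete graph layout problems [13]. The task is to place the vertices of a graph on consecutive integers so that the sum of the edge lengths is as small as possible. On trees it is solvable in polynomial time [6, 14, 21]. Maximum Linear Arrangement (MaxLA) asks for the opposite extreme. For trees, exact algorithms are known under various restrictions [1, 2, 9, 12], but neither a general polynomial-time algorithm nor a hardness proof has been found.

In this work we show that MaxLA is NP-complete on trees.

**Mathematical model.** An *arrangement* of an $n$-vertex graph $G=(V,E)$ is a bijection $\pi\colon V\to[n]$. Its *length* is $\operatorname{len}_G(\pi)=\sum_{uv\in E}|\pi(u)-\pi(v)|$, and $\operatorname{maxla}(G)$ denotes the largest length.

> **Maximum Linear Arrangement**
> **Input:** A graph $G$ and an integer $K$.
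> **Question:** Is $\operatorname{maxla}(G)\ge K$?

In MinLA the question is whether some arrangement has length at most $K$. Both problems belong to NP. They are linked by complementation, since

$$\operatorname{len}_G(\pi)+\operatorname{len}_{\overline G}(\pi)=(n^3-n)/6. \tag{1}$$

**Motivation and related work.** In quantitative linguistics, the length of an arrangement of a syntactic tree is the total dependency distance of a sentence. Its minimum and maximum serve as baselines [1, 12].

The results closest to ours are the following.

- DeVos and Nurse [9] solve MaxLA on trees of maximum degree $\Delta$ in $n^{O(\Delta)}$ time.
- Alemany-Puig, Esteban, and Ferrer-i-Cancho solve crossing-free variants on trees [1]. They also solve the unrestricted problem on trees with at most two vertices of degree greater than two, and give a $3/2$-approximation for all trees [2].
- Das and Needleman [8] recently proved NP-completeness on bipartite graphs.

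General graphs admit a factor-two approximation [16]. MinLA is NP-hard on interval graphs and on permutation graphs [7]. To our knowledge, its complexity on cographs was unknown.

Our approach comes from the study of Dynamic Cluster Editing by Luo, Molter, Nichterlein, and Niedermeier [18]. They encode numbers as sizes of cliques and set the budget so tightly that a sum of squares must attain its minimum. This forces an even distribution of the numbers, and yields hardness even when the input is a disjoint union of cliques. We find such a sum of squares in the objective of MaxLA, with one square for each degree threshold. Our reductions encode numbers as multiplicities of degrees. Our algorithms follow the other theme of [18], combining partial solutions by a multiple-choice knapsack computation.

**Our results.** Table 1 gives an overview.

| Input | Complexity of MaxLA | Reference |
|---|---|---|
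| Caterpillars | NP-complete | Theorem 1 |
| Trees of diameter $6$ | NP-complete | Theorem 1 |
| Disjoint unions of bicliques | NP-complete | Theorem 1 |
| Caterpillars, parameter $\Delta$ | W[1]-hard; no $f(\Delta)n^{o(\Delta)}$ time under ETH | Theorem 2 |
| Trees, parameter $\Delta$ | $n^{O(\Delta)}$ time | [9] |
| Trees of diameter at most $5$ | polynomial time | Theorem 3 |
| All trees | approximation scheme | Theorem 4 |

*Table 1: Overview of results. ETH is the Exponential Time Hypothesis.*

By (1), MinLA is NP-complete on cographs and on complements of caterpillars (Corollary 1).

**Organization of the paper.** Section 2 rewrites the objective in terms of orientations. Section 3 contains the hardness results and Section 4 the algorithms. Section 5 lists open questions.

## 2 Preliminaries and Problem Reformulation

**Graph-theoretic notation.** We write $[n]=\{1,\dots,n\}$. A *caterpillar* is a tree whose non-leaf vertices form a path, its *spine*. A *biclique* is a complete bipartite graph, where we allow a single vertex. A *cograph* is a graph with no induced four-vertex path. Disjoint unions of bicliques are cographs, and so are their complements.

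**Orientations and levels.** Given an orientation $O$ of $G$, the *level* of a vertex $v$ is $\lambda(v)=\operatorname{indeg}(v)-\operatorname{outdeg}(v)$. The levels sum to zero. For integers $t\ge1$ put

$$P_t=|\{v:\lambda(v)\ge t\}|,\qquad M_t=|\{v:\lambda(v)\le -t\}|,\qquad D_t=|\{v:\deg(v)\ge t\}|,$$

and let $N_t=P_t+M_t$ and $I_t=P_t-M_t$. Note that $N_t\le D_t$.

Levels, and the fact that maximum arrangements are sorted by level, are known from [2, 9]. We use this fact in the following form.

**Lemma 1.** $\displaystyle 4\operatorname{maxla}(G)=\max_O\sum_{t\ge1}\bigl(N_t(2n-N_t)-I_t^2\bigr).$

*Proof.* For every orientation $O$ and arrangement $\pi$,

$$\sum_v\lambda(v)\pi(v)=\sum_{(u,v)\in O}\bigl(\pi(v)-\pi(u)\bigr)\le\operatorname{len}_G(\pi),$$

with equality if all arcs point to the right. Hence $\operatorname{maxla}(G)$ is the maximum of the left-hand side over $O$ and $\pi$.

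For fixed $O$, the maximum is attained when $\pi$ sorts the vertices by nondecreasing level. For such a $\pi$, as the levels sum to zero,

$$2\sum_v\lambda(v)\pi(v)=\sum_v\lambda(v)\bigl(2\pi(v)-n-1\bigr)=\sum_{\{u,v\}\subseteq V}|\lambda(u)-\lambda(v)|.$$

Counting the pairs separated by each half-integer shows that the last sum equals $\sum_t\bigl(P_t(n-P_t)+M_t(n-M_t)\bigr)$. Multiply by two and use $2(P_t^2+M_t^2)=N_t^2+I_t^2$. ∎

**The loss of an orientation.** Define

$$U(G)=\sum_t D_t(2n-D_t),\qquad Q(O)=\sum_t I_t^2,$$

$$\operatorname{loss}(O)=\sum_t(D_t-N_t)(2n-D_t-N_t)+Q(O).$$

Lemma 1 says that $4\operatorname{maxla}(G)=U(G)-\min_O\operatorname{loss}(O)$. Each of our reductions therefore specifies a graph $G$ and a *budget* $B$, and asks whether some orientation has loss at most $B$. This is the MaxLA instance with $K=\lceil (U(G)-B)/4\rceil$.

The number of *turns* of $O$ is

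$$\tau(O)=\sum_v\min\{\operatorname{indeg}(v),\operatorname{outdeg}(v)\}.$$

For $d\ge1$, let $b_d$ be the number of vertices of level $d$ minus the number of vertices of level $-d$. The next lemma shows that an orientation pays linearly for turns and quadratically for imbalance.

**Lemma 2.** Let $O$ be an orientation of $G$, and write $\tau=\tau(O)$ and $Q=Q(O)$.

(a) Let $h$ be the number of non-isolated vertices. Then
$$4(n-h)\tau+Q\le\operatorname{loss}(O)\le4n\tau+Q.$$
If all degrees are odd, this also holds with $h$ the number of non-leaf vertices.

(b) We have $I_t=\sum_{d\ge t}b_d$ and $\sum_tI_t=0$. Moreover, $Q\ge b_d^2/2$ for every $d$.

*Proof.* (a) We have $\sum_t(D_t-N_t)=\sum_v(\deg(v)-|\lambda(v)|)=2\tau$. Each factor $2n-D_t-N_t$ lies between $2(n-D_1)$ and $2n$, which proves the first claim. If all degrees are odd, then no level is zero and $N_1=D_1$. So only $t\ge2$ contributes to the first sum in the loss, and we may replace $D_1$ by $D_2$.

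(b) The first identity holds by definition, and $\sum_tI_t=\sum_v\lambda(v)=0$. Finally, $Q\ge I_d^2+I_{d+1}^2\ge(I_d-I_{d+1})^2/2=b_d^2/2$. ∎

Suppose that all degrees are odd. Then every vertex $v$ has a *sign* $\sigma(v)\in\{+1,-1\}$, the sign of its level. Call an edge *flat* if its endpoints have the same sign, and put $\beta_d=\sum_{v:\deg(v)=d}\sigma(v)$.

**Lemma 3.** Let all degrees of $G$ be odd, and let $O$ be an orientation.

(a) At most $\tau(O)$ edges are flat.

(b) If $\tau(O)\le R$ and $|\beta_d|\ge2R$ for some $d$, then $Q(O)\ge R^2/2$.

*Proof.* (a) If both ends of an arc are positive, then the arc is in the minority direction at its tail. If both are negative, it is in the minority direction at its head. In either case it is counted in $\tau(O)$.

(b) A vertex with $|\lambda(v)|=\deg(v)$ contributes equally to $b_d$ and $\beta_d$. There are at most $\tau(O)$ other vertices, and each contributes to at most one of these two numbers. Hence $|b_d|\ge R$, and Lemma 2(b) applies. ∎

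**Source problems.** We use three known facts.

1. Restricted Exact Cover by 3-Sets (RX3C) is NP-complete [15]. The input is a universe $X=[3q]$ and a family $\mathcal S$ of $3q$ three-element subsets, such that every element lies in exactly three sets. The question is whether $q$ of the sets cover $X$. Such a cover is necessarily exact.
2. Clique is NP-complete, and W[1]-hard with respect to the clique size [10].
3. Under ETH there is a $\delta>0$ such that 1-in-3-SAT with $\nu$ variables and $\mu$ clauses cannot be solved in $O(2^{\delta(\nu+\mu)})$ time. This follows from sparsification [17] and the linear-size reduction from 3-SAT [20].

## 3 Intractability Results

This section proves the following two theorems.

**Theorem 1.** MaxLA is NP-complete on each of the following classes:

- caterpillars,
- trees of diameter six,
- disjoint unions of bicliques.

**Theorem 2.** On caterpillars, MaxLA is W[1]-hard with respect to the maximum degree $\Delta$. Unless ETH fails, it cannot be solved on caterpillars in $f(\Delta)\,n^{o(\Delta)}$ time for any function $f$.

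Theorem 1 and (1) give the following consequence.

**Corollary 1.** MinLA is NP-complete on cographs and on complements of caterpillars.

The last two items of Theorem 1 are Lemmas 4 and 5 in Section 3.1. The first item and Theorem 2 follow from Lemmas 7 and 8 in Section 3.2.

### 3.1 Polynomial-time many-one reductions

A tree has only two orientations without turns, and they are reverses of each other. Reversing a subtree costs one turn. In our first reduction, the budget pays for $q$ turns, and these must repair an imbalance in each of $3q$ degrees.

**Lemma 4.** MaxLA is NP-hard on trees of diameter six.

*Proof.* Let $(X,\mathcal S)$ be an instance of RX3C. Put $R=2000q^4$, and put $d_e=8q^2+2e-1$ for $e\in X$. An *$e$-vertex* is a vertex with a parent and $d_e-1$ leaf children, so it has degree $d_e$.

Start with a root $r$. For every $S\in\mathcal S$, give $r$ a child $c_S$. For every $e\in S$, give $c_S$ exactly $R$ children that are $e$-vertices. In addition, for every $e\in X$, give $r$ exactly $R$ children that are $e$-vertices. If $r$ now has even degree, attach one extra leaf to it.

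The resulting tree has diameter six and all degrees odd. The vertices of degree $d_e$ are exactly the $4R$ $e$-vertices. The maximum degree is at most $7qR$. Since $8q^2<d_e<14q^2$, the number $n$ of vertices and the number $h$ of non-leaves satisfy

$$96q^3R\le n\le170q^3R,\qquad h=12qR+3q+1\le16qR.$$

Set $B=4nq+175q^3R$. Then $B\le855q^4R<R^2/2$. We show that an exact cover exists if and only if some orientation has loss at most $B$.

($\Rightarrow$) Let $\mathcal C$ be an exact cover. Orient $rc_S$ away from $r$ for $S\in\mathcal C$, and orient all other edges at $r$ towards $r$. Extend this so that every vertex other than $r$ is a source or a sink. Then $\tau=q$.

Fix $e\in X$. The $e$-vertices below the two sets outside $\mathcal C$ that contain $e$ are sinks. The $e$-vertices below the set in $\mathcal C$ that contains $e$ are sources, as are those adjacent to $r$. Thus $2R$ of the $e$-vertices are sinks and $2R$ are sources. Their leaves are evenly split as well.

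It follows that only $r$, the vertices $c_S$, and the extra leaf can make a net contribution to $I_t$. Hence $|I_t|\le3q+2\le5q$ for all $t$, and $I_t=0$ for $t>7qR$. So $Q\le175q^3R$, and the loss is at most $B$ by Lemma 2(a).

($\Leftarrow$) Let $O$ have loss at most $B$. If $\tau(O)\ge q+1$, then Lemma 2(a) gives

$$\operatorname{loss}(O)\ge4nq+4\bigl(n-h(q+1)\bigr)\ge4nq+256q^3R>B.$$

So $\tau(O)\le q$. Reversing all arcs if necessary, assume $\sigma(r)=+1$.

Call $S$ *touched* if some edge at $c_S$ is flat. By Lemma 3(a), at most $q$ sets are touched. Suppose that some element $e$ lies in no touched set. Then the three vertices $c_S$ with $e\in S$ are negative, and the $3R$ $e$-vertices below them are positive. Hence $\beta_{d_e}\ge3R-R=2R$. Lemma 3(b) gives $\operatorname{loss}(O)\ge R^2/2>B$, a contradiction. Therefore the touched sets cover $X$. ∎

In a disconnected graph, isolated vertices can make turns unaffordable. Only the sum of squares then remains.

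**Lemma 5.** MaxLA is NP-hard on disjoint unions of bicliques.

*Proof.* Let $(X,\mathcal S)$ be an instance of RX3C. Let $\mathcal S^+$ be $\mathcal S$ together with $X$ as an additional set, so that every element lies in exactly four sets. An exact cover exists if and only if some subfamily $\mathcal T\subseteq\mathcal S^+$ covers every element exactly twice. Indeed, replacing $\mathcal T$ by its complement if necessary, we may assume that it contains the additional set.

We first build an auxiliary graph $H$. Take two copies of the incidence graph of $\mathcal S^+$. For each $S\in\mathcal S^+$, add a *connector* adjacent to both copies of $S$. This connector has weight $|S|$, and all non-connectors have weight $1$. Call an orientation of $H$ *even* if, at every vertex, the in-neighbors and the out-neighbors have the same total weight.

At a copy of $S$, evenness means that all edges to elements have the same direction and the connector edge has the opposite one. At an element, it means two incoming and two outgoing edges. So an even orientation yields a family $\mathcal T$, namely the sets whose first copy points to its elements. Conversely, a family $\mathcal T$ defines such an orientation on the first copy and its connector edges. Using the reverse on the second copy gives an even orientation of $H$.

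Let $\nu=|V(H)|$, let $w(v)\le\nu$ be the weight of $v$, and fix a bijection $\iota\colon V(H)\to[\nu]$. Put

$$N=17\nu^7,\qquad a(v)=w(v)N+\iota(v),\qquad B=2\nu^7N.$$

The numbers $a(v)$ are distinct and at most $2\nu N$. The graph $G$ consists of one biclique $K_{a(u),a(v)}$ for every edge $uv$ of $H$, together with $B$ isolated vertices.

By Lemma 2(a), an orientation of $G$ with a turn has loss at least $4B$. An orientation without turns has loss $Q$, and it directs each biclique from one side to the other. Such orientations correspond to orientations of $H$: direct $uv$ towards $v$ if the $a(u)$ vertices of degree $a(v)$ in its biclique are sinks. Then

$$b_{a(v)}=\sum_{u\to v}a(u)-\sum_{v\to u}a(u)=N\Bigl(\sum_{u\to v}w(u)-\sum_{v\to u}w(u)\Bigr)+\eta_v,\qquad|\eta_v|\le\nu^2,$$

and $b_d=0$ for all other $d$.

($\Rightarrow$) If the orientation of $H$ is even, then $|I_t|\le\nu^3$ for all $t$, and $I_t=0$ for $t>2\nu N$. Hence $Q\le B$.

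($\Leftarrow$) If it is not even, then $|b_{a(v)}|\ge N-\nu^2\ge N/2$ for some $v$. Hence $Q\ge N^2/8>B$. ∎

### 3.2 Parameterized reductions

For caterpillars we reduce from the following problem.

> **Vector Selection**
> **Input:** Nonempty lists $A_1,\dots,A_s$ of vectors in $\mathbb Z^p$, with entries in unary.
> **Question:** Can one vector be chosen from each list so that the sum is zero?

We pass through a signed variant of necklace splitting [3] and of the paint shop problem [5]. A *word* is a sequence $w_1,\dots,w_L$ of nonzero integers. We regard $w_i$ as an occurrence of the *letter* $|w_i|$ with sign $\operatorname{sgn}(w_i)$. A *coloring* is a map $\chi\colon[L]\to\{+1,-1\}$, and a *cut* is an index $i$ with $\chi(i)\ne\chi(i+1)$. The *discrepancy* of a letter $c$ is

$$\sum_{i:\,|w_i|=c}\chi(i)\operatorname{sgn}(w_i).$$

**Lemma 6.** Given an instance of Vector Selection and an integer $R\ge1$, one can construct a word over the letters $1,\dots,p+s$ with the following properties.

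(a) Its length is $RL_0$, where $L_0\ge2s$ is independent of $R$ and polynomial in the size of the instance. The construction takes time polynomial in this size and $R$.

(b) For a yes-instance, some coloring with $s$ cuts gives every letter discrepancy zero.

(c) For a no-instance, every coloring with at most $s$ cuts gives some letter a discrepancy of absolute value at least $2R$.

*Proof.* By repeating a vector, assume that every list has odd length. For $x\in\mathbb Z^p$, let $W(x)$ consist of $R|x_c|$ occurrences of the letter $c$ with sign $\operatorname{sgn}(x_c)$, for $c=1,\dots,p$. For $z\in[s]$, let the *marker blocks* $F_z^+$ and $F_z^-$ consist of $2R$ positive and $2R$ negative occurrences, respectively, of the letter $p+z$.

Put $\varepsilon_z=(-1)^{z-1}$. For $A_z=(a_1,\dots,a_m)$, the $z$-th *zone* is

$$W(\varepsilon_za_1)\;F_z^+\;W\bigl(\varepsilon_z(a_2-a_1)\bigr)\;F_z^-\;W\bigl(\varepsilon_z(a_3-a_2)\bigr)\;F_z^+\cdots F_z^+\;W(-\varepsilon_za_m).$$

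It has $m$ marker blocks of alternating sign. The word is the concatenation of the $s$ zones, which gives (a).

Consider the signed counts of the letters in prefixes of zone $z$.

- For the whole zone, the count is $2R$ for the letter $p+z$ and zero for each of $1,\dots,p$.
- The count of $p+z$ is strictly between $0$ and $2R$ exactly when the prefix ends strictly inside a marker block. It equals $R$ in the middle of such a block.
- For a prefix ending inside the $j$-th marker block, the vector of counts of $1,\dots,p$ is $R\varepsilon_za_j$.

Suppose that zone $z$ starts with color $\varepsilon_z$ and contains exactly one cut. Let $x$ be the signed count of $p+z$ before the cut. Then the discrepancy of $p+z$ is $2\varepsilon_z(x-R)$. If the cut is inside the $j$-th marker block, then the zone contributes the vector $2Ra_j$ to the discrepancies of $1,\dots,p$.

For (b), start with color $+1$. In each zone, cut in the middle of the marker block of the chosen vector. All discrepancies are then zero.

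For (c), take a coloring with at most $s$ cuts in which all discrepancies have absolute value less than $2R$. No zone $z$ is monochromatic, since otherwise $p+z$ has discrepancy $\pm2R$. So there is exactly one cut inside each zone, and no other cut. After possibly negating the coloring, zone $z$ starts with color $\varepsilon_z$.

The bound for the letter $p+z$ gives $0<x<2R$. Thus each cut lies inside a marker block and selects a vector. The discrepancies of $1,\dots,p$ equal $2R$ times the sum of the selected vectors. This sum is an integer vector, so it is zero, and the instance is a yes-instance. ∎

We now represent letters by degrees and cuts by turns.

**Lemma 7.** Vector Selection reduces in polynomial time to MaxLA on caterpillars of maximum degree $\Delta=4s+2p+1$.

*Proof.* Apply Lemma 6 with $R=20L_0\Delta s$, obtaining a word $w_1,\dots,w_L$ with $L=RL_0$. Assign to the letter $c$ the degree $d_c=2s+2c+1$. These degrees are odd and distinct, and they lie between $2s+3$ and $\Delta$.

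The spine is the path $x_1y_1x_2y_2\cdots x_Ly_L$. The *letter vertex* of position $i$ is $x_i$ if $w_i>0$, and $y_i$ otherwise. The other vertex of the pair is a *filler*. Attach leaves so that the letter vertex has degree $d_{|w_i|}$ and the filler has degree three.

All degrees are odd, and there are $h=2L$ non-leaves. Since $n=2+\sum_v(\deg(v)-1)$ in a tree,

$$(2s+4)L\le n\le2L\Delta.$$

Set $B=4ns+8s^2$. We show that the instance is a yes-instance if and only if some orientation has loss at most $B$.

($\Rightarrow$) Take the coloring $\chi$ from Lemma 6(b). Give $x_i$ the intended sign $\chi(i)$ and $y_i$ the intended sign $-\chi(i)$. The letter vertex of position $i$ then has intended sign $\chi(i)\operatorname{sgn}(w_i)$. These signs sum to zero for each letter. Each filler has the opposite sign to its letter vertex, so the intended signs of the fillers also sum to zero.

Orient each edge towards its positive spine endpoints and away from its negative spine endpoints. These requirements conflict only on the $s$ edges $y_ix_{i+1}$ where $i$ is a cut. There, follow the requirement of $y_i$. The result has $\tau=s$. Exactly $s$ spine vertices have their absolute level reduced from their degree by two, and they keep their signs.

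Only spine vertices contribute to $I_t$ for $t\ge2$. Without the $s$ reductions, all these $I_t$ would be zero. Each reduction changes two of them by one, so $\sum_{t\ge2}|I_t|\le2s$. Since $\sum_tI_t=0$, also $|I_1|\le2s$. Thus $Q\le8s^2$, and the loss is at most $B$ by Lemma 2(a).

($\Leftarrow$) Let $O$ have loss at most $B$. If $\tau(O)\ge s+1$, then

$$\operatorname{loss}(O)\ge4ns+4\bigl(n-2L(s+1)\bigr)\ge4ns+8L>B,$$

because $L\ge2Rs>s^2$. So $\tau(O)\le s$.

Color $x_i$ with $\sigma(x_i)$ and $y_i$ with $-\sigma(y_i)$. Along the spine, the color changes exactly at flat edges, hence at most $s$ times by Lemma 3(a). Let $\chi(i)$ be the color of the letter vertex of position $i$. Then $\chi$ has at most $s$ cuts. The letter vertex has sign $\chi(i)\operatorname{sgn}(w_i)$, so the discrepancy of the letter $c$ equals $\beta_{d_c}$.

For a no-instance, Lemma 6(c) and Lemma 3(b) would now give

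$$\operatorname{loss}(O)\ge R^2/2=10L\Delta s\ge5ns>B,$$

where the last step uses $n>8s$. Hence the instance is a yes-instance. ∎

It remains to record the hardness of Vector Selection. The two encodings below are standard. The first represents vertices and edges separately, as in [11]. The second packs clauses into digits, as in [19].

**Lemma 8.** Vector Selection is NP-hard and W[1]-hard with respect to $s+p$. Unless ETH fails, instances of size $\ell$ cannot be solved in $f(s+p)\,\ell^{o(s+p)}$ time.

*Proof.* Let $(H,k)$ be an instance of Clique with $V(H)=[\nu]$, at least one edge, and $k\ge2$. Use one coordinate for each ordered pair $(i,j)$ of distinct indices in $[k]$. Entries not specified below are zero.

- For each $i\in[k]$, make a list with one vector for each vertex $v$. It has entry $v$ in all coordinates $(i,j)$.
- For each $i<j$, make a list with one vector for each ordered pair $(u,v)$ of adjacent vertices. It has entry $-u$ in coordinate $(i,j)$ and entry $-v$ in coordinate $(j,i)$.

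A zero-sum selection exists exactly when $H$ has $k$ pairwise adjacent vertices. The reduction takes polynomial time and $s+p=O(k^2)$.

For the last claim, fix $k$ and take a 1-in-3-SAT instance with $\nu$ variables and $\mu$ clauses. Split the variables into $k$ groups of nearly equal size, and do the same with the clauses. For each variable group, make a list with one vector for each assignment to that group. Its $j$-th coordinate is a base-four number with one digit per clause of the $j$-th clause group. That digit counts the literals of the clause that the partial assignment makes true. Add one more list with a single vector, whose $j$-th coordinate is the negative of the number with all these digits equal to one.

Every clause has three literals, so adding vectors from the first $k$ lists produces no carries. Zero-sum selections therefore correspond to solutions of the formula. We have $s+p=2k+1$. Up to a factor depending only on $k$, the size is $2^{O((\nu+\mu)/k)}$, with an absolute constant in the exponent. For a sufficiently large constant $k$, the supposed algorithm would thus run in $O(2^{\delta(\nu+\mu)})$ time, contradicting ETH. ∎

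The degree $\Delta$ in Lemma 7 is linear in $s+p$. Lemmas 7 and 8 therefore prove Theorem 2 and complete the proof of Theorem 1.

## 4 Tractability Results

We now show that the diameter bound in Theorem 1 is best possible unless P = NP, and that good approximations exist on all trees.

### 4.1 Trees of small diameter

**Theorem 3.** MaxLA is solvable in polynomial time on trees of diameter at most five.

*Proof.* Assume $n\ge2$. The tree has an edge $r_1r_2$ such that every vertex is within distance two of $\{r_1,r_2\}$. Call the vertices at distance one *middle vertices*. The vertices at distance two are leaves, which we call *outer leaves*.

For an orientation and a middle vertex $v$, write $\lambda(v)=g(v)+\delta(v)$. Here $\delta(v)\in\{+1,-1\}$ is the contribution of the edge to its parent $r_1$ or $r_2$, and $g(v)$ is the contribution of the edges to its leaves. A pair $(g,\delta)$ is feasible for $v$ exactly when

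$$|g|\le\deg(v)-1\quad\text{and}\quad g\equiv\deg(v)-1\pmod2.$$

Consider three totals: the sum of $g$ over all middle vertices, and the sums of $\delta$ over the middle vertices at $r_1$ and at $r_2$. Together with the direction of $r_1r_2$, they determine the levels of $r_1$ and $r_2$ and the numbers of outer leaves of levels $+1$ and $-1$. We try all $O(n^3)$ possibilities for these data.

Divide the middle vertices into four groups by parent and degree parity. Sort each group by nonincreasing degree. Within a group, reassign the pairs $(g,\delta)$ so that $|g|$ is nonincreasing too. This preserves feasibility, the three totals, and the multiset of levels. By Lemma 1 it suffices to consider such sorted assignments.

We construct them in stages $\gamma=n-1,\dots,0$. In stage $\gamma$ we choose, for each group and each pair $(\pm\gamma,\pm1)$, how many of the next vertices of the group receive that pair, subject to feasibility. This is a choice of at most 16 integers. After stage $\gamma$, every middle vertex with $|\lambda|\ge\gamma+1$ has been assigned. So we can then add the term $t=\gamma+1$ of the sum in Lemma 1.

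The state after stage $\gamma$ records:

- the number of assigned vertices in each group;
- the current values of the three totals;
- for each positive $t\in\{\gamma-1,\gamma\}$, the numbers of assigned vertices with $\lambda\ge t$ and with $\lambda\le-t$.

This information suffices for the transitions. At the start of stage $\gamma$, the counts for $t=\gamma+1$ and $t=\gamma$ are stored, where positive. All previously assigned vertices have $|\lambda|\ge\gamma$, so their counts for a positive $t=\gamma-1$ equal those for $t=\gamma$.

A state consists of at most eleven integers of absolute value at most $n$. For each state we keep the best accumulated value. At the end we require that all middle vertices are assigned and that the totals agree with the guess. By Lemma 1, the best value over all guesses is $4\operatorname{maxla}(G)$. ∎

### 4.2 An approximation scheme for all trees

We group positions into a constant number of intervals, as is done for dense arrangement problems in [4]. On a tree, the resulting problem can be solved exactly by a knapsack computation.

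**Theorem 4.** For every $0<\varepsilon<1$ and every $n$-vertex tree $G$, an arrangement of length at least $(1-\varepsilon)\operatorname{maxla}(G)$ can be found in $n^{O(1/\varepsilon)}$ time.

*Proof.* Let $m=n-1$ and $c=\lceil6/\varepsilon\rceil$. If $n\le c$, try all arrangements. Otherwise, split $[n]$ into $c$ intervals of sizes $n_1,\dots,n_c\in\{\lfloor n/c\rfloor,\lceil n/c\rceil\}$, with midpoints $z_1,\dots,z_c$.

A *labeling* is a map $\varphi\colon V\to[c]$ that uses each label $i$ exactly $n_i$ times. Its *value* is $\sum_{uv\in E}|z_{\varphi(u)}-z_{\varphi(v)}|$. Every position is within $n/(2c)$ of the midpoint of its interval. So the length of an arrangement differs from the value of its induced labeling by at most $mn/c$.

Consequently, any arrangement that induces a labeling of maximum value has length at least $\operatorname{maxla}(G)-2mn/c$. A uniformly random arrangement has expected length $m(n+1)/3$. Hence $2mn/c\le\varepsilon\operatorname{maxla}(G)$.

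To find a best labeling, root the tree. Let $T_{v,j}$ consist of $v$ and the subtrees of its first $j$ children. For each label of $v$ and each vector of label counts, store the largest value attainable on the edges of $T_{v,j}$. The table for $j=0$ is trivial.

To obtain the table for $T_{v,j}$, combine one entry for $T_{v,j-1}$ with one entry for the subtree of the $j$-th child. The count vectors add. The values add too, together with the term for the edge joining the two parts. Each table has at most $c(n+1)^c$ entries, so the total time is $n^{O(c)}$. At the root, take the best entry with count vector $(n_1,\dots,n_c)$. ∎

Since $\operatorname{maxla}(G)\le n^2$ for trees, Theorem 1 rules out a fully polynomial approximation scheme unless P = NP.

## 5 Conclusion

Unlike its minimization counterpart, Maximum Linear Arrangement is NP-complete on trees. The difficulty lies in splitting every degree class evenly between the two sides of the arrangement while using few turns. We have located the boundary of tractability for the diameter, and matched the known upper bound for the maximum degree under ETH.

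Some questions remain. Our diameter-six trees have high degree and our caterpillars have large diameter, so it would be interesting to know which other structural restrictions make the problem tractable. We also leave open whether the approximation scheme can be improved to running time $f(\varepsilon)\,n^{O(1)}$. Finally, our proofs concern undirected trees and do not directly cover the directed problem of DeVos and Nurse [9] on oriented trees of unbounded degree.
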